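# Finite p-groups whose non-abelian subgroups are self-centralizing: the classification for p ≥ 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkovich asked for a classification of the finite $p$-groups in which every non-abelian subgroup contains its centralizer. We solve this problem for all primes $p\ge5$. Such a group is metacyclic, or has an abelian maximal subgroup, or lies in one of five explicit families of orders $p^5,p^6,p^7,p^7,p^8$. The groups with an abelian maximal subgroup are determined for every prime.

## 1. Introduction

Let $\mathfrak A$ be the class of groups $G$ such that $C_G(H)\le H$ for every non-abelian subgroup $H$. Problem 9 of Berkovich [1] asks for a classification of the finite $p$-groups in $\mathfrak A$.

### Previous results

The best results on this problem that I know of are due to Delizia, Dietrich, Moravec and Nicotera [2]. They proved the following.

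* Metacyclic $p$-groups, and $2$- and $3$-groups of maximal class, lie in $\mathfrak A$.
* For $p\ge5$, a $p$-group of maximal class lies in $\mathfrak A$ if and only if it has an abelian maximal subgroup.
* A non-abelian finite group of exponent $p$ in $\mathfrak A$ has maximal class, order at most $p^p$, and an abelian maximal subgroup.

Several subclasses of $\mathfrak A$ have also been treated: groups whose non-cyclic subgroups are self-centralizing [3], $p$-groups whose non-abelian subgroups are two-generated [9], and $p$-groups whose non-abelian subgroups all have the same centre [7, 8].

We give the classification for $p\ge5$ with no hypothesis on class, exponent or number of generators.

### The groups

Put $N=((1+\delta)^p-1)/\delta\in\mathbb Z[\delta]$. For $n\ge2$ and $\beta\in\mathbb Z$ let
$$B(n,\beta)=\mathbb Z[\delta]/(\delta^n,\ N-\beta\delta^{n-1}),$$
and let $z$ be the image of $\delta^{n-1}$. Since $N$ has constant term $p$, this abelian group has order $p^n$. Multiplication by $\delta$ has cokernel of order $p$, so its kernel has order $p$ and equals $\langle z\rangle$. Call a matrix in $M_2(\mathbb F_p)$ *irreducible* if it has no eigenvalue in $\mathbb F_p$.

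For any prime $p$ and any $k\ge1$, define three families.

* **(A1)** $G=B\langle x\rangle$, where $B=B(n,\beta)$, $n\ge3$, is normal of index $p^k$, the element $x$ acts on $B$ as $1+\delta$, and $x^{p^k}\in\langle z\rangle$.
* **(A2)** $G=(\mathbb Z/p^2)^2\rtimes\langle x\rangle$, where $x$ has order $p^k$ and acts as $1+pT$ with $T$ irreducible.
* **(A3)** $G=(B\rtimes\langle x\rangle)\langle u\rangle$, of order $p^{n+k+2}$. Here $B=B(n,0)$ with $n\ge2$, and $x$ has order $p^{k+1}$ and acts as $1+\delta$. Moreover $[B,u]=1$ and $[u,x]=x^{p^k}$. Finally $u^p=z$ if $p$ is odd, and $u^2=zx^{2^k}$ if $p=2$.

Now let $p\ge5$. The next four families are the groups attached by the Lazard correspondence to the following Lie rings of class at most $4$. The additive group is $\langle x\rangle\oplus\langle y\rangle\oplus\langle c\rangle$, with a further summand $\langle e\rangle$ in (X4). In every case $[x,y]=c$. The element $v$ ranges over $M=\langle x\rangle\oplus\langle y\rangle$, and $S,T$ are endomorphisms of $M/pM=\mathbb F_p^2$.

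| | orders of $x,y,c\,(,e)$ | other brackets | conditions |
|---|---|---|---|
| **(X1)** | $p^2,p^2,p$ | $[c,v]=pTv$ | $T$ irreducible |
| **(X2)** | $p^2,p^2,p^2$ | $[c,v]=pTv+\lambda(v)pc$ | $T$ invertible of trace $0$; $\lambda$ a linear form on $M/pM$ |
| **(X3)** | $p^3,p^2,p^2$ | $[c,x]=\varphi py+\rho pc$, $[c,y]=\alpha p^2x+\lambda pc$ | $\varphi,\rho,\alpha,\lambda\in\mathbb F_p$; $\varphi\ne0$; $\lambda^2+4\alpha$ a non-square |
| **(X4)** | $p^2,p^2,p^2,p$ | $[c,v]=pTv$, $[e,v]=pSv$, $[c,e]=0$ | $S,T$ of trace $0$; $S$ and $S^{-1}T$ irreducible |

For the last family, fix an integer $\nu$ that is a non-square modulo $p$. Let $\mathcal O=\mathbb Z_p[\mathbf i,\mathbf j]$ be the quaternion order with $\mathbf i^2=\nu$, $\mathbf j^2=p$ and $\mathbf{ij}=-\mathbf{ji}$. Let $S_n$ be the group of elements of reduced norm $1$ in $1+\mathbf j^n\mathcal O$, and put $\Sigma=S_1/S_6$. Form a central product of $\Sigma$ and $C=C_{p^2}\times C_{p^2}$, identifying $S_5/S_6\cong C_p\times C_p$ with $\Omega_1(C)$.

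* **(X5)** The subgroups $\langle xs,yt\rangle$ of this central product, where $\Sigma=\langle x,y\rangle$ and $s,t\in C$.

### New results

**Theorem A.** *Let $p\ge5$. A non-abelian finite $p$-group lies in $\mathfrak A$ if and only if it is metacyclic, is minimal non-abelian, or is isomorphic to a group in (A1)–(A3) or (X1)–(X5).*

*The families (X1)–(X5) are non-empty, and their groups have orders $p^5,p^6,p^7,p^7,p^8$ respectively. None of these groups is metacyclic or has an abelian maximal subgroup.*

**Theorem B.** *Let $p$ be any prime. The non-abelian finite $p$-groups in $\mathfrak A$ with an abelian maximal subgroup are exactly the minimal non-abelian $p$-groups and the groups (A1)–(A3).*

**Corollary C.** *Let $p\ge5$. A finite $p$-group in $\mathfrak A$ of order greater than $p^8$ is metacyclic or has an abelian maximal subgroup. The bound $p^8$ is sharp for every $p\ge5$.*

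No group in (X1)–(X5) has maximal class or exponent $p$. A metacyclic group of maximal class has a cyclic maximal subgroup. So, for $p\ge5$, the abelian maximal subgroups found in [2] are special cases of Theorem A. Our proof does not use those results.

Corollary C fails for $p=3$, because of the $3$-groups of maximal class. For $p=2,3$ we do not classify the groups without an abelian maximal subgroup. Different parameters in our lists may give isomorphic groups.

Some of the listed groups are known from other problems. For example, (A2) and (X1) occur among the groups whose subgroups of index $p^2$ are abelian (see [10, Lemma 2.5]). The groups (X5) are *framed $p$-obelisks* in the sense of Stanojkovski [6], where $S_1$ is also studied.

## 2. Preliminaries

From now on $G$ is a finite $p$-group. We write $[g,h]=g^{-1}h^{-1}gh$ and $\gamma_i=\gamma_i(G)$. Abelian normal subgroups are often written additively, and then $\delta_g$ is the endomorphism $a\mapsto[a,g]$. In a Lie ring, $\langle\cdots\rangle$ denotes the additive span.

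We use the following standard facts.

**Regular groups** [4, III.10]. Regularity passes to subgroups and quotients. In a regular group $G$:

* **(R1)** $(ab)^p\in a^pb^p\,\mho_1(\langle a,b\rangle')$. Also $a^p=b^p$ if and only if $(a^{-1}b)^p=1$.
* **(R2)** $\Omega_i(G)$ has exponent at most $p^i$, the subgroup $\mho_i(G)$ consists of $p^i$-th powers, and $|\Omega_i(G)|=|G:\mho_i(G)|$.
* **(R3)** $[a^{p^i},b^{p^j}]=1$ if and only if $[a,b]^{p^{i+j}}=1$. For normal subgroups $H,K$ we have $[\mho_i(H),\mho_j(K)]=\mho_{i+j}([H,K])$.

**Hall's criteria** ([4, III.10], [1, Theorem 9.8]). If $G$ has class less than $p$, or if $|G:\mho_1(G)|<p^p$, then $G$ is regular. An irregular $p$-group has a normal subgroup of order $p^{p-1}$ and exponent $p$.

**Huppert's criterion** [4, III.11.4]. For odd $p$, the group $G$ is metacyclic if and only if $|G:\mho_1(G)|\le p^2$.

**The Lazard correspondence** [5, Chapter 10]. Finite $p$-groups of class less than $p$ correspond to Lie rings of the same order and class, on the same underlying set. Subgroups, normal subgroups and powers correspond to subrings, ideals and multiples. Centralizers and lower central series agree, and conjugation is the exponential of the adjoint map. In particular, membership of $\mathfrak A$ can be tested in the Lie ring.

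**Quadratic forms.** A ternary quadratic form over $\mathbb F_p$ has a non-trivial zero. Hence a binary form without non-trivial zeros represents every element of $\mathbb F_p$.

Call $(u,v)$ a *minimal pair* if $[u,v]$ has order $p$ and commutes with $u$ and $v$. The subgroups $K$ generated by minimal pairs are exactly the minimal non-abelian subgroups, and $Z(K)=\Phi(K)=\langle u^p,v^p,[u,v]\rangle$; see [9, Lemma 2.2]. Every non-abelian subgroup contains such a $K$. This gives the following observation from [2].

**Lemma 2.1.** *We have $G\in\mathfrak A$ if and only if $C_G(u,v)=\langle u^p,v^p,[u,v]\rangle$ for every minimal pair $(u,v)$. In that case $C_G(H)\le\Phi(H)$ for every non-abelian $H\le G$.*

Likewise, if all non-abelian subrings of a Lie ring $L$ contain their centralizers, then every minimal pair in $L$ satisfies
$$C_L(u,v)=\langle pu,pv,[u,v]\rangle.\tag{1}$$

**Lemma 2.2.** *Let $F$ be a normal elementary abelian subgroup of order $p^r$ in $G\in\mathfrak A$, and let $g\notin C_G(F)$. Then $\delta_g^{\,r-2}F\ne0$.*

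*Proof.* Put $\delta=\delta_g|_F$. For every $e\in F$ with $\delta e\ne0=\delta^2e$, Lemma 2.1 gives $\ker\delta\le\langle g^p,\delta e\rangle$. So $\delta$ has at most two Jordan blocks.

Suppose it has two blocks of size greater than $1$. Then $\ker\delta$ has order $p^2$, lies in $\delta F$, and meets $\langle g^p\rangle$ non-trivially. Choosing $\delta e$ in this intersection shows that $\ker\delta$ is cyclic, a contradiction. So the Jordan type is $(r)$ or $(r-1,1)$. ∎

## 3. Proof of Theorem B

Let $G$ have class $n\ge2$ and an abelian maximal subgroup $A$. Fix $x\notin A$ and put
$$\delta=\delta_x,\quad t=x^p,\quad Z=Z(G)=\ker\delta,\quad U=\ker\delta^2,\quad W=U/Z.$$
Then $\gamma_{i+1}=\delta^iA$ for $i\ge1$, $N\delta=0$, and $(xb)^p=t+Nb$ for $b\in A$. For $a\in U$ we have
$$p\delta a=N\delta a=0,\qquad Na=pa+\tbinom p2\delta a.$$
In particular $W\cong\delta U=Z\cap G'$ is an $\mathbb F_p$-space.

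The minimal non-abelian subgroups are the groups $\langle xb,a\rangle$ with $b\in A$ and $a\in U\setminus Z$. Each has centralizer $Z$. So $G\in\mathfrak A$ if and only if
$$Z=\langle t+Nb,\ Na,\ \delta a\rangle\qquad\text{for all }b\in A,\ a\in U\setminus Z.\tag{2}$$
This can be tested in $\bar Z=Z/pZ$. Define $\pi:A\to\bar Z$ by $\pi a=\overline{Na}$. It vanishes on $Z+\delta A$.

Assume that (2) holds.

**Case 1: $\dim W=1$.** If $n=2$, then $G=\langle x,a\rangle Z=\langle x,a\rangle$ for $a\in A\setminus Z$, so $G$ is minimal non-abelian.

Let $n\ge3$. On $A/Z$ the nilpotent map $\delta$ has kernel, hence cokernel, of order $p$. So $A=\mathbb Z[\delta]a+Z$ for some $a$. Put $z=\delta^{n-1}a\ne0$. Applying (2) to $\delta^{n-2}a$, which is killed by $N$, gives $Z=\langle t+iNa,z\rangle$ for every integer $i$. This forces $Na\in pZ+\langle z\rangle$.

After subtracting an element of $Z$ from $a$, we have $Na=\beta z$. Then $B=\mathbb Z[\delta]a$ is a quotient of $B(n,\beta)$ in which $z\neq0$, so $B\cong B(n,\beta)$. Also $G=B\langle x\rangle$ and $B\cap\langle x\rangle\le\langle z\rangle$. This is (A1).

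**Case 2: $\dim W\ge2$ and $\pi$ is injective on $W$.** If $n\ge3$, then $\delta^{n-2}A$ contains an element of $U\setminus Z$ killed by $N$. So $n=2$ and $A=U$. Also $2\le\dim W\le\dim\bar Z\le3$.

If $\dim\bar Z=2$, then $\pi W=\bar Z$, and we replace $x$ by a suitable $xb$ so that $\bar t=0$. If $\dim\bar Z=3$, the three vectors in (2) are always independent in $\bar Z$. Then $\bar t\notin\pi W$ and $\dim W=2$. The plane $\langle\pi a,\overline{\delta a}\rangle$ misses the affine plane $\bar t+\pi W$, so it equals $\pi W$.

In both cases $\pi a,\overline{\delta a}$ form a basis of $\pi W$ for every $a\in A\setminus Z$. Hence $G'$ maps isomorphically onto $\pi W$, and $Z=G'\oplus\langle t\rangle$, with $t=0$ in the first case.

Lift a basis of $W$ to elements $a_1,a_2$ with $Na_i\in G'$, and put $B=\langle a_1,a_2\rangle+G'$. For $a\in B\setminus G'$ the elements $Na,\delta a$ form a basis of $G'$, and hence so do $pa,\delta a$. Thus $B\cong(\mathbb Z/p^2)^2$, and $\delta$ acts on $B$ as $pT$ with $T$ irreducible. Moreover $G=B\rtimes\langle x\rangle$. This is (A2).

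**Case 3: $\dim W\ge2$ and $\pi$ is not injective on $W$.** There is $a_1\in\delta^{n-2}A\setminus Z$ with $Na_1=0$. For $n\ge3$ this is automatic, and for $n=2$ we adjust an element of $\ker\pi\setminus Z$ by an element of $Z$. Put $z=\delta a_1$.

Since $Z$ is not cyclic, (2) gives $Z=\langle t+Nb\rangle\oplus\langle z\rangle$, of rank $2$, for every $b\in A$. Hence $\pi A\le\langle\bar z\rangle$, $\dim W=2$, and $\delta U=\Omega_1(Z)$.

Let $x$ have order $p^{k+1}$, so that $k\ge1$. Choose $u\in U$ with $\delta u=x^{p^k}$. By (2), $\pi u\ne0$. After rescaling $a_1$ and adjusting $u$ by an element of $Z$, we have $Nu=z$.

Choose $a$ with $\delta^{n-2}a=a_1$. If $n=2$, then $Na=0$. If $n\ge3$, subtract an element of $\langle u\rangle+Z$ from $a$ to obtain $Na=0$; this preserves $\delta^{n-1}a=z$. Thus $B=\mathbb Z[\delta]a\cong B(n,0)$ and $B\cap Z=\langle z\rangle$.

Since $\pi u\ne0$, we have $u\notin Z+\delta A$, and so $\delta u\notin\delta^2A$. Therefore
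$$|A:Z|=\prod_{i=1}^{n-1}|Z\cap\delta^iA|\le p^2\cdot p^{n-2}=p^n.$$
On the other hand $|B+Z:Z|=p^{n-1}$, and $u\notin B+Z$ because $\delta u\notin B$. So $A=B+\langle u\rangle+Z$, and $G$ is of type (A3).

**The converse.** Minimal non-abelian groups lie in $\mathfrak A$. We check (2) for the three families.

* In (A1) take $A=B+\langle t\rangle$. Then $Z=\langle t,z\rangle$, $NA\le\langle pt,z\rangle$ and $\delta U=\langle z\rangle$. So (2) holds.
* In (A2) put $B=(\mathbb Z/p^2)^2$ and $A=B\oplus\langle t\rangle$. Then $Z=pB\oplus\langle t\rangle$. For $a\notin Z$ the vectors $\pi a,\overline{\delta a}$ span the image of $pB$, which contains $\pi A$. So (2) holds.
* In (A3) take $A=B+\langle u,t\rangle$. Then $Z=\langle t\rangle\oplus\langle z\rangle$, $Nu=z$, $\pi A=\langle\bar z\rangle$ and $U=\langle a_1,u\rangle+Z$, where $a_1=\delta^{n-2}\in B$. Let $a\equiv ia_1+ju\not\equiv0\pmod Z$. If $p\nmid j$, then $\pi a$ spans $\langle\bar z\rangle$. Otherwise $\overline{\delta a}$ does. So (2) holds. ∎

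**For the rest of the paper, $p\ge5$.**

## 4. The families (X1)–(X4)

The brackets in the table are compatible with the additive orders. The Jacobi identity for $x,y,c$ reads
$$[[c,x],y]=[[c,y],x].\tag{3}$$
Both sides vanish in (X1) and (X3). In (X2) and (X4) their difference is $(\operatorname{tr}T)pc$. In (X4) the identity for $x,y,e$ is $(\operatorname{tr}S)pc=0$, and the remaining instances are trivial. So the table defines Lie rings, visibly of class at most $4$.

The conditions in (X1)–(X3) can clearly be met. For (X4), identify $\mathbb F_p^2$ with $\mathbb F_{p^2}$. Take $Sv=\theta v$ with $\theta^p=-\theta\ne0$, and $Tv=\theta bv^p$ where $b^{p+1}$ is a non-square in $\mathbb F_p$. Both maps have trace $0$, the map $S$ is irreducible, and $(S^{-1}T)^2=b^{p+1}$.

**Proposition 4.1.** *The groups (X1)–(X4) lie in $\mathfrak A$. They are not metacyclic and have no abelian maximal subgroup.*

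*Proof.* Let $L$ be one of the Lie rings. Put $A=\langle c\rangle+pL$, adding $\langle e\rangle$ in (X4). This is an abelian ideal of index $p^2$. Define a central ideal $Z$ to be $pL$ in (X1), $\langle pc\rangle$ in (X2) and (X4), and $\langle pc,p^2x\rangle$ in (X3).

Fix $v\notin A$. We claim that $C_A(v)=\langle pv\rangle+Z$. This is clear in (X1). In the other cases $[pL,v]=\langle pc\rangle$, so $C_{pL}(v)=\langle pv\rangle+Z$. Moreover, bracketing with $v$ induces an injection $A/pL\to L/\langle pc\rangle$. This holds because $T$ is invertible in (X2), $\varphi\alpha\ne0$ in (X3), and $Sv,Tv$ are independent in (X4). The claim follows.

If $h\notin\langle v\rangle+A$, then $[v,h]\in A\setminus pL$. Hence $C_L(v)=\langle v\rangle+Z$. It also follows that every non-abelian subring $H$ contains elements $v\notin A$ and $u\in A$ with $[u,v]\ne0$. It suffices to show that $Z\le H$, for then $C_L(H)\le\langle v\rangle+Z\le H$.

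* In (X1), $pv$ and $[u,v]$ span $Z$, since $T$ is irreducible.
* In (X2) and (X4), if $pu\ne0$ then $pu$ spans $Z$, and if $u\in pL$ then $[u,v]$ spans $Z$. Otherwise we are in (X4) and $u\in se+pL$ with $p\nmid s$. Then $[[u,v],v]$ spans $Z$, since $S$ is irreducible.
* In (X3), suppose first that $v\notin\langle y\rangle+A$. Then $p^2v$ spans $\langle p^2x\rangle$. Also $\langle pc\rangle$ is spanned by $[u,v]$ if $u\in pL$, and by $[[u,v],v]$ otherwise. In the remaining case we may take $v\in y+A$. Write $u\equiv sc+\mu px$ modulo $\langle py\rangle+Z$, with $(s,\mu)\ne(0,0)$ in $\mathbb F_p^2$. Then
$$pu=s\,pc+\mu p^2x,\qquad [u,v]=(s\lambda+\mu)pc+s\alpha p^2x.$$
These span $Z$, because $\mu^2+\lambda s\mu-\alpha s^2\ne0$.

Finally, $|L:pL|\ge p^3$, so the group is not metacyclic. A maximal subring contains some $v\notin A$, and $|L:C_L(v)|\ge p^2$, so no maximal subring is abelian. ∎

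## 5. The family (X5)

Consider the following condition on $G$.

**(O)** *The non-trivial lower central factors have orders $p^2,p,p^2,p,p^2$, and $\mho_1(G)=\gamma_3$. For all $v\notin G'$ and $c\in G'\setminus\gamma_3$, the elements $v^p$ and $[c,v]$ generate $\gamma_3$ modulo $\gamma_4$.*

**Proposition 5.1.** *The groups satisfying (O) are, up to isomorphism, exactly the groups (X5). They lie in $\mathfrak A$ and are not metabelian.*

*Proof.* **Step 1: the groups (X5) satisfy (O).** Taking the leading coefficient of $1+a\mathbf j^n+\cdots$ identifies $S_n/S_{n+1}$ with $\mathbb F_{p^2}=\mathbb F_p[\mathbf i]$ for odd $n$, and with $\mathbb F_p\mathbf i$ for even $n$.

If two elements have leading coefficients $a,b$ in degrees $m,n$, their commutator has coefficient $ab^{p^m}-ba^{p^n}$ in degree $m+n$. Hence $\gamma_n(\Sigma)=S_n/S_6$ for $n\le6$. As $p\ge5$, taking $p$-th powers raises the degree by $2$ and preserves the leading coefficient. Since $a$ and $\mathbf ia$ are independent over $\mathbb F_p$ for $a\ne0$, the group $\Sigma$ satisfies (O).

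Passing to $\langle xs,yt\rangle$ leaves commutators unchanged and changes $p$-th powers only by elements of $\gamma_5$. So (O) is preserved.

**Step 2: relations.** Let $G$ satisfy (O). It is regular by Hall's criterion, and (R3) gives $\mho_1(\gamma_i)=\gamma_{i+2}$. The subgroup $P=\gamma_3$ is abelian, and we write it additively. By (R1), taking $p$-th powers induces isomorphisms $\gamma_i/\gamma_{i+1}\to\gamma_{i+2}/\gamma_{i+3}$ for $i=1,2,3$.

For any generating pair $x,y$ put
$$c=[x,y],\quad u=x^p,\quad w=y^p,\quad d=c^p,\quad a=[c,x],\quad b=[c,y].$$
Then $P=\langle u\rangle\oplus\langle w\rangle\oplus\langle d\rangle$, with summands of orders $p^2,p^2,p$. Each of $\{pu,pw\}$, $\{pu,pa\}$ and $\{pa,pb\}$ is a basis of $\gamma_5$.

We have $c^{x^i}=ca_i$, where $a_i=ia+\binom i2[a,x]+\binom i3[a,x,x]$. Since $p\gamma_4=0$ and $p\geq5$,
$$[x^p,y]=c^{x^{p-1}}\cdots c^xc=d+\sum_{i=0}^{p-1}\bigl(a_i+i^2[a,c]\bigr)=d+\tbinom p2a.$$
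In the same way $[x,y^p]=c\,c^y\cdots c^{y^{p-1}}=d+\binom p2b$. Also $[c,u]=a_p=pa$ and $d^x=(ca)^p=d+pa$, and similarly for $y$. Thus
$$\begin{aligned}
[u,x]&=0,&[u,y]&=d+\tbinom p2a,&[u,c]&=-pa,\\
[w,x]&=-d-\tbinom p2b,&[w,y]&=0,&[w,c]&=-pb,\\
[d,x]&=pa,&[d,y]&=pb,&[d,c]&=0.
\end{aligned}\tag{4}$$
In particular, $G'$ is non-abelian.

**Step 3: $G$ is of type (X5).** Write $a=\alpha u+\beta w+\lambda d$ and $b=\alpha'u+\beta'w+\lambda'd$. The identity $c^{xy}=c^{yxc}$ gives
$$[a,y]-[b,x]=[a+b,c].\tag{5}$$
Modulo $\gamma_5$, this says that $\alpha+\beta'\equiv0\pmod p$.

Define $T\in\operatorname{End}(G/G')$ by $[c,v]\equiv(Tv)^p\pmod{\gamma_4}$. It has trace $0$ and is irreducible by (O), so $T^2$ is a non-square scalar. A change of generators with determinant $r$ replaces $T$ by $rT$. Choose $r$ with $(rT)^2=\nu$. The binary form $\det(v,Tv)$ has no non-trivial zero, so it takes the value $1$ at some $v$. Take lifts of $v$ and $rTv$ as the new generators $x,y$.

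Now $\alpha\equiv\beta'\equiv0$, $\beta\equiv1$ and $\alpha'\equiv\nu$ modulo $p$. Equation (5) becomes $\lambda pb-\lambda'pa=-\nu pa-pb$. Therefore
$$a=w-d+z_1,\qquad b=\nu(u+d)+z_2,\qquad z_1,z_2\in\langle pu,pw\rangle.\tag{6}$$

The relations of $P$, the definitions of $c,u,w,d,a,b$, and (4) and (6) present a group of order at most $p^8$. Hence they present $G$. So $G$ is determined by the coordinates of $z_1,z_2$ in the basis $pu,pw$.

In particular, $\Sigma$ has generators $x,y$ satisfying (6) for some $z_1,z_2$. Replacing them by $xs,yt$ fixes $c,d,a,b,pu,pw$, and adds the arbitrary elements $s^p,t^p$ of $\gamma_5$ to $u,w$. So every pair $(z_1,z_2)$ occurs in (X5).

**Step 4: $G\in\mathfrak A$.** Let $H\le G$ be non-abelian.

Suppose first that $H\not\le G'$, and apply Step 2 with $x\in H\setminus G'$. By (O) and (4), commutation with $x$ maps each of the sets
$$G\setminus\langle x\rangle G',\quad G'\setminus\gamma_3,\quad\gamma_3\setminus\langle u\rangle\gamma_4,\quad\gamma_4\setminus\gamma_5,\quad\langle pa\rangle\setminus\{0\}$$
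into the next. Every element outside $\langle x\rangle\gamma_5$ can be moved into one of the first four sets by multiplying it by a power of $x$. Hence $C_G(x)=\langle x\rangle\gamma_5$. As $H$ is not contained in this abelian group, we also get $pa\in H$. So $\gamma_5=\langle pu,pa\rangle\le H$, and $C_G(H)\le H$.

Now suppose that $H\le G'$. Since $\gamma_4\le Z(G')$, the group $H$ contains elements $c'\in G'\setminus P$ and $h\in P\setminus\gamma_4$. Every element of $P\setminus\gamma_4$ is congruent to some $x^p$ modulo $\gamma_4$, with $x\notin G'$. So (O) and (4) give $C_G(c')=\langle c'\rangle\gamma_4$. They also show that $h^p$ and $[h,c']$ generate $\gamma_5$. Since $c'^p$ generates $\gamma_4$ modulo $\gamma_5$, we obtain $C_G(H)\le C_G(c')\le H$. ∎

## 6. Normal subgroups of order $p^4$ and exponent $p$

**Proposition 6.1.** *Let $G\in\mathfrak A$ have no abelian maximal subgroup. If $G$ has a normal subgroup $E$ of order $p^4$ and exponent $p$, then $G$ is of type (X4).*

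*Proof.* **Step 1: $E$ is abelian.** Suppose not. A minimal non-abelian subgroup of $E$ has order $p^3$, so $Z(E)=Z(G)$ has order $p$. There is no extraspecial group of order $p^4$, so $E$ has class $3$. Thus $E'$ has order $p^2$, and $M=C_G(E')$ has index $p$ in $G$.

Take $s\in E\setminus M$. The group $\langle s\rangle E'$ is non-abelian of order $p^3$, so its centralizer $C_M(s)$ has order $p$. The conjugates of $s$ lie in $s[E,G]$, which has at most $p^3$ elements. Hence $|M|\le p^4$ and $|G|\le p^5$. So $G$ is regular, and $|\mho_1(G)|\le p$ by (R2).

By hypothesis $M$ is non-abelian. As $E'\le Z(M)$, we have $|M:Z(M)|=p^2$ and $|M'|=p$. So both $M'$ and $\mho_1(G)$ lie in $Z(G)$, whence $|\Phi(M)|=p$. This contradicts $E'\le C_G(M)\le\Phi(M)$.

**Step 2: the action on $E$.** The group $A=C_G(E)$ is abelian, since the centralizer of a minimal pair is abelian of rank at most $3$. So $|G:A|\ge p^2$.

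Choose a $G$-invariant flag $0<E_1<E_2<E_3<E$ and an adapted basis. The entries next to the diagonal give homomorphisms $\chi_1,\chi_2,\chi_3:G/A\to\mathbb F_p$. They describe the actions on $E_2$, $E_3/E_1$ and $E/E_2$ respectively.

If $\chi_1(g)=\chi_3(g)=0$, then $\delta_g^2E=0$, so $g\in A$ by Lemma 2.2. Thus $(\chi_1,\chi_3)$ is an isomorphism $G/A\to\mathbb F_p^2$. Since the matrices commute, $\chi_2$ is a multiple of both $\chi_1$ and $\chi_3$. Hence $\chi_2=0$, that is, $[E_3,G]\le E_1$. Lemma 2.2 now gives
$$\delta_g^2e\ne0\qquad\text{for all }g\notin A,\ e\in E\setminus E_3.\tag{7}$$

Let $g\notin A$. Then $\delta_gE_3=E_1$, and $C_E(g)$ is a subgroup of order $p^2$ in $E_3$. The commutator pairing $G/A\times E_3/E_1\to E_1$ is therefore non-degenerate, and $C_E(G)=E_1$.

Apply Lemma 2.1 to a minimal pair $(e,g)$ with $e\in E_3$. It gives $C_A(g)=\langle g^p\rangle E_1$. This group contains $C_E(g)$, so it is a direct product of rank $2$ with $\Omega_1(C_A(g))=C_E(g)$. It follows that $\langle g^p\rangle\cap Z(G)=1$ and $Z(G)=E_1$.

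Since $G/A$ is abelian, $C_A(g)$ is normal in $G$. So $\langle g^{p^2}\rangle=\mho_1(C_A(g))$ is normal and meets $Z(G)$ trivially. Hence $g^{p^2}=1$, and
$$C_A(g)=\langle g^p\rangle\times E_1\le E_3\ \text{ has order }p^2\qquad(g\notin A).\tag{8}$$

**Step 3: the structure of $A$.** We first show:
$$\text{if }a\in A\text{ and }[a,G]\le E,\text{ then }[a,G]\le E_3.\tag{9}$$
The homomorphism $G/A\to E/E_3$ given by $g\mapsto\delta_ga+E_3$ kills some $h\notin A$. Then $\delta_h^2a\in E_1$, so $\delta_h^2\delta_ga=\delta_g\delta_h^2a=0$ for every $g$. Now (7) gives (9).

If $\Omega_1(A)>E$, there is a normal subgroup $F$ of order $p^5$ with $E<F\le\Omega_1(A)$. By (9), $\delta_g^3F=0$ for all $g$, contrary to Lemma 2.2. So $\Omega_1(A)=E$.

Suppose that $pA\not\le E_1$. Choose $a\in A$ such that $pa$ is a non-trivial central element modulo $E_1$. For every $g$ we have $p\delta_g^2a=0$, so $\delta_g^2a\in E$ and $\delta_g^5a=0$. Since $g^p\in A$ and $p\ge5$,
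$$0=\bigl((1+\delta_g)^p-1\bigr)a=p\delta_ga.$$
Thus $pa\in Z(G)=E_1$, a contradiction.

So $pA\le E_1$. Hence $|A|\le p^5$ and $[A,G]\le\Omega_1(A)=E$. By (9), $[A,G]\le E_3$, and therefore $G$ has class at most $4$.

**Step 4: the Lie ring.** Let $L$ be the Lie ring of $G$. By (8), multiplication by $p$ induces an isomorphism $L/A\to E_3/E_1$. Choose $x,y$ spanning $L$ modulo $A$, choose $e\in E\setminus E_3$, and put $c=[x,y]\in A$.

The element $px$ commutes with $A$ and $x$ but is not central. So $pc=[px,y]\ne0$. Thus $px,py,pc,e$ form a basis of $E$, and
$$L=\langle x\rangle\oplus\langle y\rangle\oplus\langle c\rangle\oplus\langle e\rangle,$$
with summands of orders $p^2,p^2,p^2,p$. For $v\in M=\langle x,y\rangle$ write
$$[c,v]=pTv+\lambda(v)pc,\qquad[e,v]=pSv+\mu(v)pc.$$
The Jacobi identity gives $\operatorname{tr}S=\operatorname{tr}T=0$. By (7), $S$ is irreducible. By (8), $[A,v]=E_3$ for $v\notin A$, so $Sv$ and $Tv$ are independent. Thus $S^{-1}T$ is irreducible.

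Adding a suitable element of $pM$ to $e$ makes $\mu=0$. Now replace $x,y$ by $x+\xi e,\ y+\eta e$. This fixes $px$, $py$, $pc$ and the actions of $x,y$ on $A$. It changes $c$ by $pS(\xi y-\eta x)$, which is an arbitrary element of $pM$. So we can also make $\lambda=0$. This is (X4). ∎

## 7. Regular groups with $|\Omega_1(G)|=p^3$

Throughout this section $G\in\mathfrak A$ is regular and $|\Omega_1(G)|=|G:\mho_1(G)|=p^3$. In particular $\gamma_3\le\mho_1(G)$.

**Lemma 7.1.** $\mho_2(G')=1$.

*Proof.* Suppose not. By (R2) and (R3), some commutator $c=[x,y]$ has order exactly $p^3$. The group $H=\langle x^p,y^p\rangle$ is non-abelian and is centralized by $\Omega_1(G)$. So $\Omega_1(G)\le\Phi(H)$, and we may replace $G$ by $\langle x,y\rangle$.

Now $\mho_3(G')=1$, so $\mho_2(G)$ centralizes $\mho_1(G)$. Also
$$\Omega_1(G)\le C_G(H)\le\Phi(H)\le\Phi(\mho_1(G))=\mho_2(G).$$
By (R2), $|\mho_2(G):\mho_3(G)|=p^3$.

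The quotient $G/\mho_1(G)$ is two-generated of order $p^3$ and exponent $p$, so $c\notin\mho_1(G)$. If $c^p=g^{p^2}$, then $c\in g^p\Omega_1(G)\subseteq\mho_1(G)$, which is false. So $c^p\notin\mho_2(G)$, and $c^p$ does not centralize $H$. By symmetry, assume that $K=\langle c^p,y^p\rangle$ is non-abelian. Then
$$\mho_2(G)\le C_G(K)\le\Phi(K)=\langle c^{p^2},y^{p^2}\rangle K',\qquad K'\le\mho_2(\gamma_3)\le\mho_3(G).$$
So $\mho_2(G)/\mho_3(G)$ is abelian of exponent $p$ on two generators. This contradicts its order. ∎

**Proposition 7.2.** *If $\mho_1(\gamma_3)\ne1$, then $G$ satisfies (O).*

*Proof.* By Lemma 7.1 and (R3), $P=\mho_1(G)$ is abelian and $Y=\mho_2(G)=\Phi(P)$ is central. If $G'\le P$, then $\gamma_3\le\mho_1(G')$ and $\mho_1(\gamma_3)=1$. So $G/P$ is non-abelian. Thus $G=\langle x,y\rangle$, and $\Phi:=\Phi(G)=\langle c\rangle P$ with $c=[x,y]$.

Put $d=c^p$, so that $d^p=1$. We have
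$$\Phi'\le[P,G']=\mho_1(\gamma_3)\le\Omega_1(Y).$$
From (R1) we obtain in turn
$$\Phi(\Phi)=\mho_1(\Phi)=\langle d\rangle Y,\qquad P=\langle x^p,y^p,d\rangle,\qquad Y=\langle x^{p^2},y^{p^2}\rangle.$$
Since $[d,G]=[\mho_1(G'),G]=\mho_1(\gamma_3)$, the map $\theta(v)=[d,v]$ is a non-trivial homomorphism $G\to\Omega_1(Y)$. In particular $d\notin Y$. By (R1), $d^v=(c[c,v])^p=d[c,v]^p$, so $\theta(v)=[c,v]^p$.

Let $v\notin\Phi$. Then $v^p$ is not central modulo $Y$. Otherwise (R3), applied in $G/Y$ to a generating pair containing $v$, would show that $(G/Y)'$ has exponent $p$, and so $d\in Y$.

Suppose that $\theta(v)=1$, and choose $v'$ with $\theta(v')\ne1$. By (R3), $v^p$ centralizes the non-abelian group $\langle c,v'^p\rangle\le\Phi$. By Lemma 2.1, $v^p\in\Phi(\Phi)=\langle d\rangle Y$. Then $v^p$ is central modulo $Y$, a contradiction. So $Y$ has rank $2$, and $\theta$ induces an isomorphism $G/\Phi\to\Omega_1(Y)$.

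For $v\notin\Phi$ the pair $(d,v)$ is minimal, so $Y\le\langle v^p,\theta(v)\rangle$. As $v^p$ is not central,
$$Y=\langle v^{p^2},\theta(v)\rangle.\tag{10}$$
If $\mho_1(Y)\ne1$, we could choose $v\notin\Phi$ with $\theta(v)\in\mho_1(Y)$, and $Y$ would be cyclic. So $Y\cong C_p\times C_p$. It follows that $\Omega_1(P)=\langle d\rangle Y$ and $|P|=p^5$.

Taking $p$-th powers identifies $P/\langle d\rangle Y$ with $Y$. Hence $[c,x]$ and $[c,y]$ generate $P$ modulo $\langle d\rangle Y$. By (10), so do $v^p$ and $[c,v]$ for each $v\notin\Phi$.

Now $Y=\mho_1(\gamma_3)\le\gamma_3$, so $P=\gamma_3\langle d\rangle$. Also $d\in\mho_1(G')=[P,G]\le\gamma_4Y\le\gamma_3$. Therefore $G'=\Phi$, $\gamma_3=P$, $\gamma_4=\langle d\rangle Y$ and $\gamma_5=Y$. This proves (O). ∎

**Proposition 7.3.** *If $\mho_1(\gamma_3)=1$ and $G$ has no abelian maximal subgroup, then $G$ is of type (X1), (X2) or (X3).*

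*Proof.* We have $\gamma_5\le[\mho_1(G),G,G]=\mho_1(\gamma_3)=1$, so we may pass to the Lie ring $L$ of $G$. Both $V=L/pL$ and $E=\{v\in L:pv=0\}$ have dimension $3$. Also $p^2L'=0$ and $p\gamma_3(L)=0$, so $p^2L$ is central. Every element of $\Lambda^2V$ has the form $u\wedge v$.

We begin with an observation.

(∗) *Suppose that $L'\le pL$ and $E\le p^iL$, where $i\ge1$. Then there are $u,v$, independent in $V$, with $p^iL\ne\langle p^iu,p^iv,p^{i-1}[u,v]\rangle$.*

Indeed, multiplication by $p^i$ identifies $V$ with $p^iL/p^{i+1}L$. So $p^{i-1}[\ ,\ ]$ induces a linear map $f:\Lambda^2V\to V$. The ternary quadratic form $\xi\mapsto\xi\wedge f(\xi)$ has a non-trivial zero $u\wedge v$, as required.

**Case 1: $pL'=0$.** Here $pL$ is central. Two elements independent in $V$ cannot commute, since together with $pL$ they would span an abelian maximal subring. So the bracket is an isomorphism $\Lambda^2V\to E$, and $L'=E$.

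If $L'\le pL$, then every pair independent in $V$ is minimal, and (1) contradicts (∗) with $i=1$. So $L/pL$ is non-abelian. Thus $L=\langle x,y,c\rangle$, with $c=[x,y]$ and $[c,L]\le pL=\langle px,py\rangle$.

The elements $[c,x],[c,y]$ are independent, so they form a basis of $\Omega_1(pL)$. For $v\notin\langle c\rangle+pL$ the pair $(c,v)$ is minimal, so $pL=\langle pv,[c,v]\rangle$. If $p^2L\ne0$, we could choose such a $v$ with $[c,v]\in p^2L$, making $pL$ cyclic. Hence $p^2L=0$, and $pv,[c,v]$ are always independent. This is (X1).

**Case 2: $pL'\ne0$ and $L'\le pL$.** We show that this cannot occur. The map $p[\ ,\ ]$ induces a non-zero linear map $g:\Lambda^2V\to E\cap p^2L$. If $p[u,v]\ne0$, then $(u,pv)$ is a minimal pair, so
$$C_L(u,pv)=\langle pu,p^2v,p[u,v]\rangle\le\langle pu\rangle+p^2L.\tag{11}$$
As $p^2L$ is central and $pu$ is not, this gives $p^2L=\langle p^2u,p^2v,p[u,v]\rangle$. By (∗) with $i=2$, the map $g$ is not injective.

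So there are $u,v,w$, forming a basis of $V$, with $p[u,w]=0\ne p[u,v]$. By (11), $pw\in\langle pu\rangle+p^2L$. After subtracting an element of $\langle u\rangle+pL$ from $w$, we have $pw=0$.

Now $pL=\langle pu,pv\rangle$, so $\Omega_1(pL)/\langle p[u,v]\rangle$ has order at most $p$. Also $[L,w]\le\Omega_1(pL)$. After transforming $(u,v)$ by an element of $SL_2(\mathbb Z)$, we may therefore assume that $[u,w]=\kappa p[u,v]$ for some integer $\kappa$. Then $w-\kappa pv$ centralizes $u$ and $pv$ but is not in $pL$. This contradicts (11).

**Case 3: $pL'\ne0$ and $L'\not\le pL$.** Here $L=\langle x,y,c\rangle$, where $c=[x,y]$ has order $p^2$, and $\gamma_3(L)\le E\cap pL$. The ideal $A=\langle c\rangle+pL$ is abelian, and $pA$ is central.

For $v\notin A$, choose $w$ such that $v,w$ span $L/A$. Then $(v,pw)$ is a minimal pair whose bracket spans $\langle pc\rangle$. By (1),
$$C_A(v)\le C_L(v,pw)\le pL.\tag{12}$$
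In particular $[c,v]\notin\langle pc\rangle$, since otherwise some $c-\kappa pw$ would centralize $v$. So $pc,[c,x],[c,y]$ form a basis of $E$, and $E\le pL$.

Thus $pL=\langle px,py,pc\rangle$ has rank $3$. Hence $pc\notin p^2L$, and $\langle c\rangle$ is a direct summand of the additive group. Choose new $x,y$ as a basis of a complement $M$, and rename $c=[x,y]$. This changes $c$ only by a unit factor and an element of $\gamma_3(L)$. We obtain
$$L=\langle x\rangle\oplus\langle y\rangle\oplus\langle c\rangle,\qquad|x|=p^m,\quad|y|=p^n,\quad m\ge n\ge2.$$

If $m=n=2$, then $[c,v]=pTv+\lambda(v)pc$ with $T$ invertible, and (3) gives $\operatorname{tr}T=0$. This is (X2).

Let $m\ge3$. Suppose that $v\notin A$ satisfies $[c,v]\in pA$. By (12), $(u,v)$ is a minimal pair for every $u\in A\setminus pL$. Since $pA$ is central and $pv$ is not, (1) gives
$$pA=\langle p^2v,\ pu,\ [u,v]\rangle\qquad(u\in A\setminus pL).\tag{13}$$

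*Suppose that $n\ge3$.* Then $E\le pA$, so (13) holds for every $v\notin A$. Taking $v=y$ and $u=c$ gives $p^2x\in\langle y\rangle+E$, so $m=n=3$. Write $[c,v]=p^2Tv+\lambda(v)pc$ for $v\in M$. Taking $u=c$ in (13) shows that $T$ is irreducible.

Now let $v\in M\setminus pM$, let $w\in M$ lift $Tv$, and take $u=c+\mu pw$. Then
$$pu=pc+\mu p^2Tv,\qquad[u,v]=\bigl(\lambda(v)+\mu\det(Tv,v)\bigr)pc+p^2Tv.$$
By (13), the quadratic polynomial $\det(Tv,v)\mu^2+\lambda(v)\mu-1$ has no root in $\mathbb F_p$. So the binary quadratic form $\lambda(v)^2+4\det(Tv,v)$ takes a non-square value at every non-zero vector. This is impossible, because such a form has no non-trivial zero and therefore represents $1$.

*Hence $n=2$.* Write
$$[c,x]=\beta p^{m-1}x+\varphi py+\rho pc,\qquad[c,y]=\alpha p^{m-1}x+\psi py+\lambda pc.$$
Identity (3) gives $\psi=0$. Then $\varphi\ne0$, because $pc,[c,x],[c,y]$ span $E$.

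Now (13) applies to $v=y$. Taking $u=c$ gives $m=3$. Taking $u=c+\mu px$ shows that $pc+\mu p^2x$ and $(\lambda+\mu)pc+\alpha p^2x$ are independent for every $\mu$. So $\mu^2+\lambda\mu-\alpha$ has no root, that is, $\lambda^2+4\alpha$ is a non-square.

Finally, replace $y$ by $y+\kappa px$, where $\kappa\varphi\equiv\beta\pmod p$. This removes $\beta$ and changes neither $c$, nor $[c,y]$, nor the additive orders. This is (X3). ∎

## 8. Proof of Theorem A

Metacyclic $p$-groups lie in $\mathfrak A$ by [2]. The other listed groups lie in $\mathfrak A$ by Theorem B and Propositions 4.1 and 5.1. Sections 4 and 5 also prove the additional assertions about (X1)–(X5). For (X5), note that a group which is not metabelian is not metacyclic and has no abelian maximal subgroup.

Conversely, let $G\in\mathfrak A$ be non-abelian and not metacyclic. If $G$ has an abelian maximal subgroup, Theorem B applies. Assume that it has none.

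If $G$ has a normal subgroup of order $p^4$ and exponent $p$, then $G$ is of type (X4) by Proposition 6.1.

Otherwise $G$ is regular by Hall's criterion, since $p-1\ge4$. Then $\Omega_1(G)$ has exponent $p$, so its order is at most $p^3$. By (R2) and Huppert's criterion, its order is exactly $p^3$. If $\mho_1(\gamma_3)=1$, then $G$ is of type (X1), (X2) or (X3) by Proposition 7.3. If $\mho_1(\gamma_3)\ne1$, then $G$ is of type (X5) by Propositions 7.2 and 5.1. ∎

Corollary C follows at once, and (X5) shows that its bound is sharp.
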